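\documentclass[a4paper,10pt]{article}

\usepackage{amssymb,amsmath}

\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}

\newenvironment{proof*}{\smallskip\par\noindent\emph{Proof. }
 \ignorespaces}{\hfill$\Box$\smallskip\par\ignorespaces}

\newcommand{\Ws}{\mathopen{:}\phi^2\mathclose{:}}

\title{Existence of a local temperature\\ from the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Sanders proved that all stationary states of a massless free scalar field with curvature coupling $0<\xi<\frac16$ have a local temperature in the flat regions of a spatially compact, ultra-static space-time with non-trivial scalar curvature $R\ge0$. His argument invokes the positive mass theorem. We give a short, direct proof in two steps: (1) By a mode expansion, the ground state minimises the Wick square among stationary states. (2) By the maximum principle, the Euclidean Green's function of the scalar field dominates $|\psi|^{2/3}$, where $\psi$ is a Green's function of the Dirac operator. The expansion of $|\psi|^{2/3}$ at its pole has no constant term, so the Wick square is non-negative. No positive mass theorem, conformal transformation or thermal state is needed.
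\end{abstract}

\section{Introduction to local temperature and positive mass}\label{Sec_Introduction}

Let $M=(\mathbb{R}\times\Sigma,-dt^2+h)$ be an ultra-static space-time, where $(\Sigma,h)$ is a compact, connected Riemannian three-manifold without boundary. The scalar curvature $R$ of $M$ is that of $h$. Throughout this paper we assume that $R\ge0$ and that $R$ does not vanish identically. A massless real scalar quantum field with curvature coupling $\xi>0$ obeys
\begin{equation}\label{Eqn_KG}
(\partial_t^2+A)\phi=0,\qquad A:=-\Delta_h+\xi R.
\end{equation}
A state is called stationary when it is invariant under translations in $t$. As in \cite{Sanders2017}, all states are understood to be Hadamard \cite{Kay+1991,Radzikowski1996}, so that the Wick square has an expectation value. In particular, the two-point distributions $\omega_2$ of any two states differ by a smooth function.

Suppose that $h$ is flat near $y\in\Sigma$. The Hadamard parametrix near $(t,y)$ is then the two-point distribution of the Minkowski vacuum, and the locally covariant Wick square \cite{Hollands+2001} is free of renormalisation ambiguities there. In Euclidean coordinates around $y$ it is given by
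\begin{equation}\label{Eqn_Wick}
\omega(\Ws(t,y))=\lim_{x\to y}\left(\omega_2(t,x;t,y)-\frac{1}{4\pi^2|x-y|^2}\right).
\end{equation}
For a stationary state this does not depend on $t$, and we will write $\omega(\Ws(y))$. Building on \cite{Buchholz+2002}, Buchholz and Schlemmer \cite{Buchholz+2007} proposed to interpret
\begin{equation}\label{Eqn_LT}
T_{\omega}(y):=\sqrt{12\,\omega(\Ws(y))}
\end{equation}
as a local temperature, which exists precisely when $\omega(\Ws(y))\ge0$.

The main result of Sanders (\cite{Sanders2017} Theorem 3.1) is that this inequality holds for all stationary states when $\xi<\frac16$. He first treats thermal states at inverse temperature $\beta$, whose Euclidean Green's functions live on $\mathbb{S}^1_{\beta}\times\Sigma$. Following Schoen \cite{Schoen1984}, he uses such a Green's function as a conformal factor to produce an asymptotically flat manifold, whose mass is proportional to the Wick square, and he applies the four-dimensional positive mass theorem \cite{Schoen+1979}. A continuity estimate as $\beta\to\infty$ then gives the result for the ground state, and a further comparison extends it to all stationary states.

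The deep step in this chain can be shortened with spinors, as in Witten's proof of the positive mass theorem \cite{Witten1981}. The shortest version known to us is due to Ammann and Humbert \cite{Ammann+2005}, who treat the conformal Laplacian of a closed spin manifold. They rescale the metric with the scalar Green's function, transform the Dirac Green's function accordingly, integrate the Schr\"odinger-Lichnerowicz formula outside a small ball, and extract the mass from the boundary term. Hermann and Humbert \cite{Hermann+2016} instead establish a variational formula for the mass and build a test-function from the norm of the Dirac Green's function. To apply either result to the problem at hand one still has to pass through the thermal states, and to compare the coupling $\xi$ with the conformal one.

Our purpose is to replace all of this by a pointwise comparison of two functions on $\mathbb{R}\times\Sigma$. We take from \cite{Ammann+2005,Hermann+2016} the idea of using the Dirac Green's function $\psi$. We combine it with the known fact that $|\psi|^{2/3}$ satisfies an elliptic differential inequality, as a consequence of the refined Kato inequality \cite{Feehan2001,Branson2000,Calderbank+2000}. Feehan \cite{Feehan2001} used this fact, together with comparison functions, to prove decay estimates for spinors. What we add is that $|\psi|^{2/3}$ is a lower barrier for the scalar Green's function which is accurate enough at the pole to fix the sign of the Wick square.\footnote{Gursky and Malchiodi \cite{Gursky+2026} have recently bounded a mass from above by a barrier argument, for Einstein metrics of positive sectional curvature. Their barrier is made from the distance function.}

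In section \ref{Sec_ground} we reduce the problem to the ground state, and in section \ref{Sec_positivity} we state and prove the theorem. Apart from basic elliptic theory, we will only quote the Hadamard property of the ground state and the existence of spinors with the Schr\"odinger-Lichnerowicz formula. We close with some comments in section \ref{Sec_discussion}.

\section{Minimality of the ground state}\label{Sec_ground}

The operator $A$ has a discrete spectrum. It is strictly positive, because a function $f$ with $\int_{\Sigma}|df|^2+\xi R|f|^2=0$ is constant and vanishes where $R>0$. We choose an orthonormal basis of real eigenfunctions $f_n$, with $Af_n=\mu_n^2f_n$ and $\mu_n>0$.

Let $\phi_0(f)$ and $\pi_0(f)$ be the field and its time derivative at $t=0$, smeared with $f\in C^{\infty}(\Sigma)$. The operators
\[
a_n:=(2\mu_n)^{-\frac12}\left(\mu_n\phi_0(f_n)+i\pi_0(f_n)\right)
\]
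satisfy $[a_n,a_m^*]=\delta_{nm}$, and the time evolution acts as $a_n\mapsto e^{-i\mu_nt}a_n$. The ground state $\omega^{(\infty)}$ is the Fock vacuum of the $a_n$, so at equal times its two-point distribution is the integral kernel
\begin{equation}\label{Eqn_ground}
\omega_2^{(\infty)}(0,x;0,x')=\tfrac12A^{-\frac12}(x,x').
\end{equation}
Like every quasi-free ground state on a stationary, globally hyperbolic space-time, it is Hadamard (\cite{Sahlmann+2000}, see also \cite{Strohmaier+2002} Theorem 6.3).

The following comparison is a special case of \cite{Sanders2017} Proposition 2.2. For compact $\Sigma$ it has an elementary proof.

\begin{proposition}\label{Prop_ground}
If $\omega$ is stationary and $h$ is flat near $y$, then $\omega(\Ws(y))\ge\omega^{(\infty)}(\Ws(y))$.
\end{proposition}
\begin{proof*}
Stationarity gives $\omega(a_na_m)=e^{-i(\mu_n+\mu_m)t}\omega(a_na_m)$ for all $t$, so $\omega(a_na_m)=0$. For a finite real linear combination $f=\sum c_nf_n$ we have $\phi_0(f)=b+b^*$ with $b:=\sum c_n(2\mu_n)^{-\frac12}a_n$, and hence
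\[
\omega(\phi_0(f)^2)=\omega(bb^*+b^*b)=2\omega(b^*b)+\sum\frac{c_n^2}{2\mu_n}\ge\omega^{(\infty)}(\phi_0(f)^2).
\]
The smooth function $k(x,x'):=(\omega_2-\omega_2^{(\infty)})(0,x;0,x')$ therefore satisfies $\iint k(x,x')f(x)f(x')\ge0$ for these $f$, and by density for all real $f\in L^2(\Sigma)$. Letting $f$ concentrate at $y$ we obtain $k(y,y)\ge0$, which is the claim by (\ref{Eqn_Wick}).
\end{proof*}

\section{Positivity of the Wick square}\label{Sec_positivity}

We now come to Sanders' theorem, in which we may include the end-point $\xi=\frac16$ at no extra cost.

\begin{theorem}\label{Thm}
Let $M$ be a four-dimensional ultra-static space-time with a compact, connected Cauchy surface $(\Sigma,h)$, whose scalar curvature satisfies $R\ge0$ and $R\not\equiv0$. Suppose that $h$ is flat on an open set $O\subset\Sigma$ and that $0<\xi\le\frac16$. Then $\omega(\Ws(y))\ge0$ for all $y\in O$ and all stationary states $\omega$ of the field (\ref{Eqn_KG}). In other words, the local temperature $T_{\omega}(y)$ exists.
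\end{theorem}

The proof is guided by the situation in Euclidean $\mathbb{R}^4$, where the scalar Green's function is $r^{-2}$ and the Dirac Green's function has norm $r^{-3}$, up to normalisation. The former is thus the $\frac23$ power of the latter. We will show that this equality survives as an inequality when $R\ge0$. In section \ref{SSec_Green} we construct the Green's functions, in section \ref{SSec_Spinors} we derive the differential inequality, and in section \ref{SSec_Proof} we apply the maximum principle.

\subsection{Wick rotation and Green's functions}\label{SSec_Green}

Fix $y\in O$ and a small ball $B\subset O$ around it, with Euclidean coordinates $x$ centred on $y$. We work on the Riemannian cylinder $X:=(\mathbb{R}\times\Sigma,d\tau^2+h)$, with Laplacian $\Delta=\partial_{\tau}^2+\Delta_h$. We set $p:=(0,y)$ and $X^*:=X\setminus\{p\}$, and on $\mathbb{R}\times B$ we write $r^2:=\tau^2+|x|^2$.

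A single standard construction serves for both scalars and spinors. Let $E\to\Sigma$ be a Hermitian vector bundle with a metric connection $\nabla$ which is flat over $B$, and trivialise it there by parallel sections. For $c>0$ the operator $L:=\nabla^*\nabla+cR$ has a discrete spectrum, and it is strictly positive for the same reason as $A$.

\begin{lemma}\label{Lem_Green}
For $s\in E_y$, the formula $\Gamma(\tau):=2\pi^2L^{-\frac12}e^{-|\tau|\sqrt{L}}(s\delta_y)$ defines a smooth solution of $\partial_{\tau}^2\Gamma=L\Gamma$ on $X^*$. Moreover, $\Gamma-r^{-2}s$ extends smoothly across $p$, and $\Gamma$ and its first derivatives tend to zero uniformly as $|\tau|\to\infty$.
\end{lemma}
\begin{proof*}
Because $s\delta_y$ lies in the Sobolev space $H^{-2}(\Sigma,E)$, $\Gamma$ is a continuous function of $\tau$ with values in $H^{-1}(\Sigma,E)$. Applying the identity $(-\partial_{\tau}^2+\mu^2)e^{-\mu|\tau|}=2\mu\delta(\tau)$ to each eigenvalue $\mu^2$ of $L$ gives
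\[
(-\partial_{\tau}^2+L)\Gamma=4\pi^2s\delta_p.
\]
On $\mathbb{R}\times B$ the operator on the left is minus the Euclidean Laplacian, so $r^{-2}s$ solves the same equation there. Both smoothness claims now follow from elliptic regularity. Finally, for every $k$ we have $\mu^ke^{-\mu|\tau|}\to0$ as $|\tau|\to\infty$, uniformly over the spectrum of $\sqrt{L}$. Hence $\Gamma(\tau)$ and $\partial_{\tau}\Gamma(\tau)$ tend to zero in every Sobolev norm, and therefore in $C^1$.
\end{proof*}

Taking $L=A$ and $s=1$ we obtain a real function $G$ on $X^*$ with
\begin{equation}\label{Eqn_G}
\Delta G=\xi RG,\qquad G=r^{-2}+w+O(r)\quad\text{near }p,
\end{equation}
for some $w\in\mathbb{R}$. By (\ref{Eqn_ground}) we have $G(0,x)=4\pi^2\omega_2^{(\infty)}(0,x;0,y)$ for $x\not=y$, so (\ref{Eqn_Wick}) becomes
\begin{equation}\label{Eqn_w}
w=4\pi^2\omega^{(\infty)}(\Ws(y)).
\end{equation}

\subsection{Harmonic spinors}\label{SSec_Spinors}

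Every orientable three-manifold is spin. If $\Sigma$ is orientable, it therefore carries a Hermitian spinor bundle $S$ with a metric connection $\nabla$, which is flat wherever $h$ is. The Clifford multiplication $v\cdot$ by tangent vectors is parallel and skew-adjoint, with $(v\cdot)^2=-|v|^2$. The Dirac operator $D=\sum_{j=1}^3e_j\cdot\nabla_{e_j}$, where $(e_j)$ is an orthonormal frame, satisfies the Schr\"odinger-Lichnerowicz formula (\cite{Lawson+1989} Theorem II.8.8)
\begin{equation}\label{Eqn_SL}
D^2=\nabla^*\nabla+\tfrac14R.
\end{equation}
If $\Sigma$ is not orientable, we take a spinor bundle on the orientation double cover, and we let $S_x$ be the orthogonal sum of its fibres at the two points above $x$. This bundle $S\to\Sigma$ inherits all the properties just listed, because they are local.

We pull $S$ back to $X$ and denote the resulting connection by $\tilde{\nabla}$. For a tangent vector $e=a\partial_{\tau}+v$ of $X$ we define the endomorphism $\sigma(e):=a+v\cdot$ of $S$. Then $\sigma(e)^*\sigma(e)=|e|^2$, so $\sigma(e)$ is an isometry when $|e|=1$. Moreover,
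\begin{equation}\label{Eqn_Dirac}
\partial_{\tau}+D=\sum_{j=0}^3\sigma(e_j)\tilde{\nabla}_{e_j}
\end{equation}
for any orthonormal frame $e_0,\ldots,e_3$ of $X$, because the right-hand side does not depend on the frame.

The next lemma is known \cite{Feehan2001,Calderbank+2000}. We include a proof, whose first half follows \cite{Feehan2001}.

\begin{lemma}\label{Lem_Kato}
If $(\partial_{\tau}+D)\psi=0$ on an open subset of $X$, then $u:=|\psi|^{2/3}$ satisfies $\Delta u\ge\frac16Ru$ wherever $\psi\not=0$.
\end{lemma}
\begin{proof*}
Set $\rho:=|\psi|$. At a point where $\rho>0$ we choose an orthonormal frame of $X$ such that $d\rho(e_j)=0$ for $j=1,2,3$. From (\ref{Eqn_Dirac}) and the triangle inequality we find
\[
|d\rho|\le|\tilde{\nabla}_{e_0}\psi|\le\sum_{j=1}^3|\tilde{\nabla}_{e_j}\psi|.
\]
By the Cauchy-Schwarz inequality, this implies $|\tilde{\nabla}\psi|^2\ge(1+\frac13)|d\rho|^2$.

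Next, $\partial_{\tau}^2\psi=D^2\psi$, so (\ref{Eqn_SL}) gives $-\tilde{\nabla}^*\tilde{\nabla}\psi=\frac14R\psi$ and hence
\[
\rho\Delta\rho+|d\rho|^2=\tfrac12\Delta|\psi|^2=|\tilde{\nabla}\psi|^2+\tfrac14R\rho^2\ge\tfrac43|d\rho|^2+\tfrac14R\rho^2.
\]
It follows that $\Delta\rho^{2/3}=\frac23\rho^{-4/3}\left(\rho\Delta\rho-\frac13|d\rho|^2\right)\ge\frac16R\rho^{2/3}$.
\end{proof*}

\subsection{Proof of theorem \ref{Thm}}\label{SSec_Proof}

\begin{proof*}
By proposition \ref{Prop_ground} and equation (\ref{Eqn_w}) it suffices to show that $w\ge0$.

In view of (\ref{Eqn_SL}) we may apply lemma \ref{Lem_Green} to $L=D^2$ and a unit spinor $s\in S_y$. With the resulting $\Gamma$ we define
\[
\psi:=\tfrac12(D-\partial_{\tau})\Gamma,\qquad u:=|\psi|^{2/3}.
\]
On $X^*$ we have $(\partial_{\tau}+D)\psi=\frac12(D^2-\partial_{\tau}^2)\Gamma=0$, and $u\to0$ as $|\tau|\to\infty$. Near $p$, $\psi$ differs by a smooth spinor from $\frac12(D-\partial_{\tau})(r^{-2}s)=r^{-4}(\tau-x\cdot)s$, whose norm is $r^{-3}$. Thus $|\psi|=r^{-3}+O(1)$ and
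\begin{equation}\label{Eqn_u}
u=r^{-2}\left(1+O(r^3)\right)^{2/3}=r^{-2}+O(r).
\end{equation}

We use the maximum principle in the following form. Let $f$ be continuous on $X^*$, with $f\to-\infty$ at $p$ and $f\to0$ uniformly as $|\tau|\to\infty$. If $f$ is smooth and satisfies $\Delta f\ge0$ wherever $f>0$, then $f\le0$ everywhere. Indeed, otherwise $f$ would attain a positive maximum on a non-empty compact subset of $X^*$. This subset would be open by the strong maximum principle (\cite{Gilbarg+} Theorem 3.5), which is impossible, because $X^*$ is connected and not compact.

By (\ref{Eqn_G}) this applies to $f=-G$, so $G\ge0$. Now take $f=u-\lambda G$ with $\lambda>1$. This function tends to zero at infinity, and to $-\infty$ at $p$ by (\ref{Eqn_G}) and (\ref{Eqn_u}). Where $f>0$ we have $u>0$, so $f$ is smooth there, and lemma \ref{Lem_Kato} together with $\xi\le\frac16$ gives
\[
\Delta f\ge\tfrac16Ru-\lambda\xi RG\ge\xi Rf\ge0.
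\]
Hence $u\le\lambda G$, and letting $\lambda\to1$ we obtain
\begin{equation}\label{Eqn_comparison}
|\psi|^{2/3}\le G\qquad\text{on }X^*.
\end{equation}
By (\ref{Eqn_G}) and (\ref{Eqn_u}), $G-|\psi|^{2/3}$ tends to $w$ at $p$. Therefore $w\ge0$.
\end{proof*}

\section{Discussion}\label{Sec_discussion}

We have derived the existence of the local temperature from the inequality (\ref{Eqn_comparison}), which bounds the scalar Green's function from below in terms of the spinorial one. The proof has the same geometric origin as Witten's argument, namely the identity (\ref{Eqn_SL}), but it uses this identity pointwise. This is why no conformal blow-up or boundary integral appears. It is also why we could work directly at zero temperature, and treat all couplings at once.

The upper limit $\frac16$ on the coupling arises as the product of the exponent $\frac23$ and the coefficient $\frac14$ in (\ref{Eqn_SL}). In fact, the only properties of the potential $\xi R$ that we used are $0\le\xi R\le\frac16R$ and $\xi R\not\equiv0$. The same proof therefore applies to the operator $A=-\Delta_h+V$ for any non-trivial $V\in C^{\infty}(\Sigma)$ with $0\le V\le\frac16R$. This partly answers a question about more general potentials which was raised in \cite{Sanders2017}.

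Two other questions from \cite{Sanders2017} are not addressed here. For non-compact Cauchy surfaces the spectral gap behind lemma \ref{Lem_Green} may close, and the mode expansion of section \ref{Sec_ground} is in general no longer available. At points where $h$ is not flat, the expansions (\ref{Eqn_G}) and (\ref{Eqn_u}) acquire curvature terms, which would have to be compared with the renormalisation freedom of the Wick square. It would be interesting to know whether a barrier argument also yields useful lower bounds in these cases.

\begin{thebibliography}{99}

\bibitem{Ammann+2005}
B.~Ammann and E.~Humbert, \emph{Positive mass theorem for the Yamabe problem on spin manifolds}, Geom.~Funct.~Anal.~\textbf{15} (2005), 567--576; corrected version arXiv:math/0304043.

\bibitem{Branson2000}
T.~Branson, \emph{Kato constants in Riemannian geometry}, Math.~Res.~Lett.~\textbf{7} (2000), 245--261.

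\bibitem{Buchholz+2002}
D.~Buchholz, I.~Ojima and H.~Roos, \emph{Thermodynamic properties of non-equilibrium states in quantum field theory}, Ann.~Phys.~\textbf{297} (2002), 219--242.

\bibitem{Buchholz+2007}
D.~Buchholz and J.~Schlemmer, \emph{Local temperature in curved spacetime}, Class.~Quantum Grav.~\textbf{24} (2007), F25--F31.

\bibitem{Calderbank+2000}
D.M.J.~Calderbank, P.~Gauduchon and M.~Herzlich, \emph{Refined Kato inequalities and conformal weights in Riemannian geometry}, J.~Funct.~Anal.~\textbf{173} (2000), 214--255; see also \emph{On the Kato inequality in Riemannian geometry}, S\'emin.~Congr.~\textbf{4} (2000), 95--113.

\bibitem{Feehan2001}
P.M.N.~Feehan, \emph{A Kato-Yau inequality and decay estimate for eigenspinors}, J.~Geom.~Anal.~\textbf{11} (2001), 469--489; arXiv:math/9903021.

\bibitem{Gilbarg+}
D.~Gilbarg and N.S.~Trudinger, \emph{Elliptic partial differential equations of second order}, Springer, Berlin (2001).

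\bibitem{Gursky+2026}
M.J.~Gursky and A.~Malchiodi, \emph{Einstein four-manifolds of positive sectional curvature and ADM mass}, arXiv:2609.30803 (2026).

\bibitem{Hermann+2016}
A.~Hermann and E.~Humbert, \emph{About the mass of certain second order elliptic operators}, Adv.~Math.~\textbf{294} (2016), 596--633; arXiv:1401.1614.

\bibitem{Hollands+2001}
S.~Hollands and R.M.~Wald, \emph{Local Wick polynomials and time ordered products of quantum fields in curved spacetime}, Commun.~Math.~Phys.~\textbf{223} (2001), 289--326.

\bibitem{Kay+1991}
B.S.~Kay and R.M.~Wald, \emph{Theorems on the uniqueness and thermal properties of stationary, nonsingular, quasifree states on spacetimes with a bifurcate Killing horizon}, Phys.~Rep.~\textbf{207} (1991), 49--136.

\bibitem{Lawson+1989}
H.B.~Lawson and M.-L.~Michelsohn, \emph{Spin geometry}, Princeton University Press, Princeton (1989).

\bibitem{Radzikowski1996}
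M.J.~Radzikowski, \emph{Micro-local approach to the Hadamard condition in quantum field theory on curved space-time}, Commun.~Math.~Phys.~\textbf{179} (1996), 529--553.

\bibitem{Sahlmann+2000}
H.~Sahlmann and R.~Verch, \emph{Passivity and microlocal spectrum condition}, Commun.~Math.~Phys.~\textbf{214} (2000), 705--731.

\bibitem{Sanders2017}
K.~Sanders, \emph{Local vs.~global temperature under a positive curvature condition}, Ann.~Henri Poincar\'e \textbf{18} (2017), 3737--3756; arXiv:1605.00895.

\bibitem{Schoen1984}
R.~Schoen, \emph{Conformal deformation of a Riemannian metric to constant scalar curvature}, J.~Differential Geom.~\textbf{20} (1984), 479--495.

\bibitem{Schoen+1979}
R.~Schoen and S.-T.~Yau, \emph{Proof of the positive-action conjecture in quantum relativity}, Phys.~Rev.~Lett.~\textbf{42} (1979), 547--548.

\bibitem{Strohmaier+2002}
A.~Strohmaier, R.~Verch and M.~Wollenberg, \emph{Microlocal analysis of quantum fields on curved space-times: analytic wave front sets and Reeh-Schlieder theorems}, J.~Math.~Phys.~\textbf{43} (2002), 5514--5530.

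\bibitem{Witten1981}
E.~Witten, \emph{A new proof of the positive energy theorem}, Commun.~Math.~Phys.~\textbf{80} (1981), 381--402.

\end{thebibliography}

\end{document}
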